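\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,esint}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{setup}{Setup}
\newtheorem{ques}{Question}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\tV}{\widetilde V}
\newcommand{\tf}{\tilde f}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Soliton limits of the K\"ahler-Ricci flow]{Expanding soliton limits of the collapsing K\"ahler-Ricci flow on covering spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold with semi-ample canonical bundle and intermediate Kodaira dimension. We determine the long time limit of the normalized K\"ahler-Ricci flow on every Galois cover of $X$, and on every Galois cover of the preimage of an open subset of the canonical model. No assumption is made on the curvature or on the singular fibers. The flow converges in the pointed Gromov-Hausdorff topology to a self-similar space, which is the product of a branched cover of the base and a vector space with a varying Hodge metric. For covers of $X$, the limit is independent of the initial metric, and its regular part solves a twisted expanding soliton equation. On the universal cover, the distance functions converge globally, with multiplicative error tending to one. As consequences, the volume entropy converges along the flow, and we find the exact rate at which the universal cover collapses.
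\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setups}
A collapsing flow loses its fibers in the limit. On a covering space, some of the lost directions survive. The purpose of this paper is to find the geometry which the K\"ahler-Ricci flow produces there.

\begin{setup}\label{setup1}
Let $X$ be a compact connected K\"ahler manifold of dimension $n$, with semi-ample canonical bundle and Kodaira dimension $0<k<n$. Put $m:=n-k$. Let $f:X\to Y\subset\mathbb{CP}^{N_0}$ be the Iitaka fibration onto the canonical model, and $\chi$ the multiple of the Fubini-Study form with $f^*\chi\in2\pi c_1(K_X)$. Let $S$ be the union of the singular set of $Y$ and the critical values of $f$, and put $Y^\circ:=Y\setminus S$, $X^\circ:=f^{-1}(Y^\circ)$. For an arbitrary K\"ahler metric $\omega_0$, let $\omega(t)_{t\in[0,\infty)}$ solve
\begin{equation}\label{KRF}
\partial_t\omega(t)=-\Ric(\omega(t))-\omega(t),\qquad\omega(0)=\omega_0 .
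\end{equation}
\end{setup}

Song and Tian \cite{ST07,ST12} constructed a closed form $\omega_{SRF}$ on $X^\circ$, which restricts on each fiber to the Ricci-flat metric in the class of $\omega_0$. They also constructed a K\"ahler metric $\omega_Y$ on $Y^\circ$, independent of $\omega_0$, with
\begin{equation}\label{GKE}
\Ric(\omega_Y)=-\omega_Y+\omega_{WP},
\end{equation}
where $\omega_{WP}\ge0$ is the Weil-Petersson form. We write $g(t),g_0,g_{SRF},g_Y,g_{WP}$ for the associated symmetric tensors, and use the same symbols for their pullbacks.

\begin{setup}\label{setup2}
Assume Setup \ref{setup1}. Let $V\subset Y$ be a connected open set, possibly $V=Y$. Let $M\to X_V:=f^{-1}(V)$ be a connected Galois cover with group $\Gamma$. We denote by $d_t$ the Riemannian distance of $(M,g(t))$, and by $B_t(x,R)$ its open balls.
\end{setup}

Let $A\subset\Gamma$ be the image of the fundamental group of a smooth fiber. It is normal, because $f$ is a fiber bundle over $V\cap Y^\circ$ and $\pi_1(X_V\cap X^\circ)\to\pi_1(X_V)$ is onto. It is finitely generated and virtually abelian by \cite{CG}. Hence $A$ contains a free abelian characteristic subgroup $\Lambda$ of finite index. We put
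$$E:=\Lambda\otimes\mathbb R,\qquad r:=\dim E,\qquad M':=M/\Lambda,$$
and let $\rho:\Gamma\to GL(\Lambda)\subset GL(E)$ be the action by conjugation.

\subsection{The K\"ahler-Ricci flow on $X$}
Song and Tian conjectured that $(X,\omega(t))$ converges in the Gromov-Hausdorff topology to the metric completion of $(Y^\circ,\omega_Y)$, and that this completion is homeomorphic to $Y$. For $k=1$, Y.S. Zhang \cite{Z} found the asymptotics of $\omega_Y$ near $S$ and proved the conjecture assuming a lower bound for the Ricci curvature. After further progress in \cite{STZ,LiT}, the homeomorphism was established in general by Sz\'ekelyhidi \cite{Sz}, and the convergence by Lee, Tosatti and J. Zhang \cite{LTZ}. Fong and Liu \cite{FL} gave a second proof of the convergence.

In real dimension three, the collapsed limit is only a part of the picture, since the Thurston geometry appears on the universal cover. Lott \cite{Lo07,Lo10} proved that the universal cover of an immortal three dimensional Ricci flow converges, after rescaling, to an expanding soliton, provided that the curvature is $O(t^{-1})$ and the diameter is $O(t^{1/2})$. The curvature bound always holds by Bamler \cite{Ba}. This suggests the following.

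\begin{ques}\label{question}
Does the K\"ahler-Ricci flow converge on the universal cover of $X$? Is the limit a canonical expanding soliton?
\end{ques}

Over compact sets of smooth torus fibers the curvature is bounded, and the flow has been studied by stretching the universal covers of the fibers; see \cite{GTZ,FZ,HT,TZ}. In general the curvature is unbounded \cite{TZ}, so this method and Lott's compactness theorem do not apply. The convergence on $X$ does not answer Question \ref{question} either. Indeed, a unit ball in the cover contains about $e^{rt/2}$ sheets, and one has to exclude that a curve crosses these sheets more cheaply near a singular fiber.

\subsection{The K\"ahler-Ricci flow on covering spaces}
We first describe the limit. By Proposition \ref{stein} below, $M'\to V$ has a Stein factorization
$$M'\xrightarrow{\ f'\ }\tV\longrightarrow V .$$
Here $\tV$ is a normal complex space, $f'$ is proper with connected fibers, and $\tV\to V$ is a branched cover, in general of infinite degree. Let $\tf:M\to\tV$ be the induced map. Let $\tV^\circ$ and $M^\circ$ be the parts lying over $Y^\circ$.

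For $b\in\tV^\circ$, the fiber $F_b:=f'^{-1}(b)$ is compact and Ricci-flat for $g_{SRF}$, and $\pi_1(F_b)\to\Lambda$ is onto. Thus $E^*=\mathrm{Hom}(\Lambda,\mathbb R)$ is a subspace of $H^1(F_b,\mathbb R)$. Harmonic one-forms on $F_b$ are parallel, so their pointwise norm defines an inner product on $E^*$. We call the dual inner product $h_b$ on $E$ the \emph{Hodge metric}. Define
\begin{equation}\label{model}
Z:=\tV\times E,\qquad Z^\circ:=\tV^\circ\times E,\qquad g_\infty:=g_Y+h_b(de,de)\quad\text{on }Z^\circ .
\end{equation}
Our first main result is the following.

\begin{thm}\label{thm1}
Assume Setup \ref{setup2}.
\begin{itemize}
\item[(1)] The Riemannian distances of $(\tV^\circ,g_Y)$ and $(Z^\circ,g_\infty)$ extend continuously to metrics $d_{\tV}$ on $\tV$ and $d_\infty$ on $Z$, which induce the given topologies. If $V=Y$, both spaces are proper and geodesic.
\item[(2)] Let $x_t\in M$ satisfy $\tf(x_t)\to b\in\tV$. Let $R>0$ be such that the closed ball of radius $5R$ about $b$ in $\tV$ is compact. Then, as $t\to\infty$,
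$$\big(B_t(x_t,R),d_t,x_t\big)\longrightarrow\big(B_{d_\infty}((b,0),R),d_\infty,(b,0)\big)$$
in the pointed Gromov-Hausdorff topology.
\item[(3)] If $V=Y$, then $(M,d_t,x_t)\to(Z,d_\infty,(b,0))$ in the pointed Gromov-Hausdorff topology. The convergence is equivariant in the sense of \cite{FY}, and $\Gamma$ converges to the group of isometries
\begin{equation}\label{group}
(b',e)\mapsto(\gamma b',\rho(\gamma)e+v),\qquad\gamma\in\Gamma,\ v\in E .
\end{equation}
\end{itemize}
\end{thm}

The base points may lie on singular fibers. For $M=X$, Theorem \ref{thm1} is the theorem of \cite{LTZ}. For small $V$ it describes the local universal covers of singular fibers, where the Hodge metric can be unbounded; see Remark \ref{ending}.

\subsection{The limit as an expanding soliton}
The limit in Theorem \ref{thm1} is always self-similar. To see this, let $\bar g(\tau)=(1+\tau)g(\log(1+\tau))$ be the unnormalized flow. The approximating maps in our proof are the maps $\Pi_t$ of \eqref{Pi}. Through $\Pi_{\log\lambda}$, the blow-downs $\lambda^{-1}\bar g(\lambda\tau)$ converge for every $\tau>0$, as $\lambda\to\infty$, to
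$$\tau g_Y+h=\tau D_\tau^*g_\infty,\qquad D_\tau(b,e):=(b,\tau^{-1/2}e).$$
For covers of the whole of $X$ we can say more.

\begin{thm}\label{thm2}
Assume Setup \ref{setup2} with $V=Y$.
\begin{itemize}
\item[(1)] $\det h$ is constant, and $h$ is a harmonic map from $(\tV^\circ,g_Y)$ to the space of inner products on $E$.
\item[(2)] Let $\xi=\sum e^i\partial_{e^i}$ be the Euler field of $E$. On $Z^\circ$,
\begin{equation}\label{soliton}
\Ric(g_\infty)+g_\infty-\tfrac12L_\xi g_\infty=g_{WP}-\tfrac14\tr(h^{-1}dh\,h^{-1}dh)\ge0 .
\end{equation}
If $r=2m$, the right hand side vanishes, so that $g_\infty$ is an expanding Ricci soliton.
\item[(3)] Up to isometry, $(Z,d_\infty)$ depends neither on $\omega_0$ nor on its K\"ahler class.
\end{itemize}
\end{thm}

For $r=0$, equation \eqref{soliton} is \eqref{GKE}. In general, the part of the Weil-Petersson form which is visible in $\Gamma$ becomes curvature of the limit, and only the remaining part appears as a twisting term.

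\subsection{The K\"ahler-Ricci flow on the universal cover}
Pointed convergence concerns balls of bounded radius. On the universal cover we control all distances at once.

\begin{thm}\label{thm3}
Assume Setup \ref{setup1}, and let $M$ be the universal cover of $X$. There is a cocycle $c:\Gamma\to E$ such that, for each $t$,
\begin{equation}\label{action}
\gamma\cdot_t(b,e):=\big(\gamma b,\rho(\gamma)e+e^{-t/2}c(\gamma)\big)
\end{equation}
is a proper cocompact isometric action on $Z$. Moreover, there are numbers $\epsilon(t)\to0$ and maps $\Phi_t:M\to Z$, equivariant for this action and with $\epsilon(t)$-dense image, such that
$$\big|d_t(x,x')-d_\infty(\Phi_t(x),\Phi_t(x'))\big|\le\epsilon(t)\big(1+d_t(x,x')\big)$$
for all large $t$ and all $x,x'\in M$.
\end{thm}

\begin{cor}\label{cor1}
In the situation of Theorem \ref{thm3}, the following hold.
\begin{itemize}
\item[(1)] The volume entropy of $(X,g(t))$ converges as $t\to\infty$, and its limit is independent of $\omega_0$.
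\item[(2)] There is $C\ge1$ such that, for all $x\in M$ and all large $t$,
$$C^{-1}e^{-(m-r/2)t}\le\Vol_{g(t)}B_t(x,1)\le Ce^{-(m-r/2)t}.$$
In particular, the flow is non-collapsed on the universal cover if and only if a smooth fiber is finitely covered by a torus and its fundamental group injects into $\pi_1(X)$.
\end{itemize}
\end{cor}

\begin{rem}
We use the estimate of Tosatti-Weinkove-Yang \cite{TWY} on $X^\circ$, Sz\'ekelyhidi's theorem \cite{Sz}, and the estimates of Guo-Phong-Song-Sturm \cite{GPSS1,GPSS2}. The idea of bounding distances from below by lifting Lipschitz functions from the limit is taken from Fong-Liu \cite{FL}, who work on the compact manifold $X$. On $M$ we have no uniform Sobolev inequality or volume comparison at our disposal, and $M$ may be incomplete. We therefore solve a Dirichlet heat problem upstairs, and bound the gradient of its solution by a barrier which lives on $X$. We do not decide whether the Ricci lower bound assumed in \cite{Z} holds; it is not needed here.
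\end{rem}

\subsection{Organization of this paper}
Section \ref{sect2} lists the known estimates which we use and draws some consequences. In Section \ref{sect3} we construct the limit space and prove Theorem \ref{thm1}(1) and Theorem \ref{thm2}. Section \ref{sect4} completes the proof of Theorem \ref{thm1}. Section \ref{sect5} contains the proofs of Theorem \ref{thm3} and Corollary \ref{cor1}.

\section{Estimates for the K\"ahler-Ricci flow and the continuity method}\label{sect2}

Gradients and Laplacians are Riemannian, so the heat operator of \eqref{KRF} is $\Box=\partial_t-\frac12\Delta_{g(t)}$. The symbol $\fint_X$ denotes the average for the volume form at the given time.

\subsection{The K\"ahler-Ricci flow}

\begin{prop}\label{facts}
Assume Setup \ref{setup1}. There are constants $C\ge1$ and $q>1$ such that the following hold for $t\ge0$.
\begin{itemize}
\item[(1)] $\omega(t)\ge C^{-1}f^*\chi$, the scalar curvature is bounded by $C$ in absolute value, and $C^{-1}e^{-mt}\omega_0^n\le\omega(t)^n\le Ce^{-mt}\omega_0^n$.
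\item[(2)] On each compact subset of $X^\circ$, as $t\to\infty$,
$$(1-o(1))(g_Y+e^{-t}g_{SRF})\le g(t)\le(1+o(1))(g_Y+e^{-t}g_{SRF}).$$
\item[(3)] Every ball of radius $a\in(0,1)$ in $(X,g(t))$ has volume at least $C^{-1}a^{2n+1}\Vol_{g(t)}(X)$. For every smooth function $u$,
$$\Big(\fint_X|u|^{2q}\Big)^{1/q}\le C\fint_X\big(|\nabla u|^2+u^2\big).$$
\item[(4)] The Riemannian distance of $(Y^\circ,g_Y)$ extends continuously to a length metric $d_Y$ on $Y$ which induces the analytic topology.
\end{itemize}
\end{prop}
\begin{proof}
See \cite{ST16} for (1), \cite[Theorem 1.2 and its proof]{TWY} for (2), \cite{GPSS1} and \cite[Theorem 2.1]{GPSS2} for (3), and \cite[Theorem 15]{Sz} for (4). These results are also recorded in \cite[Section 2]{LTZ} and \cite[Section 2]{FL}.
\end{proof}

By (1) and (2), $\omega_Y\ge C^{-1}\chi$. For $\delta>0$, let $Y_\delta:=\{y:d_Y(y,S)\ge\delta\}$, and let $X_\delta,\tV_\delta,M_\delta$ be its preimages. By (1), the proportion of the volume carried by $X\setminus X_\delta$ tends to zero with $\delta$, uniformly in $t$. So by (3) there is a function $\Psi(\delta)$, tending to zero with $\delta$, such that
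\begin{equation}\label{dense}
X_\delta\text{ is }\Psi(\delta)\text{-dense in }(X,g(t))\text{ for all }t .
\end{equation}

\begin{lem}\label{smoothing}
Let $0<\sigma\le1\le t$, and let $G\ge0$ solve $\Box G=0$ on $X\times[t-\sigma,t]$. Then
$$\sup_XG(t)\le C_\sigma\fint_XG(t-\sigma),$$
where $C_\sigma$ is independent of $t$ and $G$.
\end{lem}
\begin{proof}
Since the scalar curvature is bounded, so is the logarithmic time derivative of the normalized volume form. Hence $\fint_XG(s)\le C\fint_XG(t-\sigma)$ for $s\in[t-\sigma,t]$, and for $p\ge2$,
$$\frac{d}{ds}\fint_XG^p+\fint_X|\nabla G^{p/2}|^2\le C\fint_XG^p .$$
The usual parabolic Moser iteration, with the Sobolev inequality of Proposition \ref{facts}(3), gives the result.
\end{proof}

\begin{lem}\label{capacity}
There are smooth functions $\eta_j:X\to[0,1]$ with compact support in $X^\circ$, equal to $1$ on any given compact subset of $X^\circ$ for large $j$, such that $\fint_X|\nabla\eta_j|_{g(t)}^2\le C/j$ for all $t$.
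\end{lem}
\begin{proof}
We may assume $S\neq\emptyset$. Choose sections $s_i$ of some $\mathcal O(l)$ whose common zero set is $S$, and put $\phi:=f^*\log\sum|s_i|_{FS}^2$. Then $\ddb\phi\ge-Cf^*\chi$ on $X^\circ$. Let $\kappa:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$, and put $\eta_j:=\kappa(\phi/j)$.

Let $\psi$ satisfy $\psi''=(\kappa')^2$ and vanish near $-\infty$. Then $0\le\psi'\le C$, the function $\psi(\phi/j)$ is smooth on $X$, and
$$\ddb\big(\psi(\phi/j)\big)\ge\sqrt{-1}\partial\eta_j\wedge\bar\partial\eta_j-\frac Cjf^*\chi .$$
Integrate against $\omega(t)^{n-1}$ and use $f^*\chi\le C\omega(t)$.
\end{proof}

\subsection{The continuity method}
We use the continuity method of La Nave and Tian \cite{LT} once, to prove a topological statement. Let $\hat\omega(t)$, $t\ge1$, solve
$$(1+t)\hat\omega(t)=\omega_0-t\Ric(\hat\omega(t)),$$
and let $\hat d_t$ be its distance function. Clearly $\Ric(\hat\omega(t))\ge-2\hat\omega(t)$. By \cite[Propositions 3 and 7]{Z}:
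\begin{itemize}
\item $\hat\omega(t)\ge C^{-1}f^*\chi$;
\item the normalized volume form of $\hat\omega(t)$ is uniformly equivalent to $\omega_0^n$;
\item $\hat\omega(t)\to f^*\omega_Y$ in $C^0_{loc}(X^\circ,\omega_0)$.
\end{itemize}
The volume estimate of \cite{GPSS1} applies to every family with bounded classes and such volume forms. So \eqref{dense} also holds for $\hat\omega(t)$.

\begin{lem}\label{contupper}
$\displaystyle\limsup_{t\to\infty}\ \sup_{x,x'\in X}\big(\hat d_t(x,x')-d_Y(f(x),f(x'))\big)\le0$.
\end{lem}
\begin{proof}
Let $x,x'\in X^\circ$. Lift an almost minimizing path in $Y^\circ$ from $f(x)$ to $f(x')$, starting at $x$, and join its end to $x'$ inside the fiber. The $\hat\omega(t)$-length of this fixed path tends to the length of its projection. Since $\hat\omega(t)\le C_\delta\omega_0$ near $X_\delta$, compactness gives the claim for the supremum over $X_\delta\times X_\delta$.

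By \eqref{dense}, any point can be moved into $X_\delta$ along a path of length at most $\Psi(\delta)$. Its image in $Y$ moves by at most $C\Psi(\delta)$ in the Fubini-Study distance. By Proposition \ref{facts}(4), it moves by a uniformly small amount in $d_Y$. Now let $\delta\to0$.
\end{proof}

\section{Limiting singular metrics on covering spaces}\label{sect3}

\subsection{The Stein factorization}
For a general fibration, the preimage of a special fiber in a cover can have non-compact components even if this does not happen for the smooth fibers. The next result excludes this in our setting. It is related to the finiteness of local fundamental groups of klt singularities \cite{Br}; we give a direct proof by volume comparison.

\begin{prop}\label{stein}
Every $y\in V$ has a connected open neighborhood $U$ such that each component of the preimage of $X_U$ in $M'$ is a finite cover of $X_U$. Consequently, $M'\to V$ has a Stein factorization $f':M'\to\tV$, with $\tV$ normal and $f'$ proper. Each component of the preimage of $U$ in $\tV$ is finite over $U$, and $\Gamma/\Lambda$ acts properly on $\tV$ with quotient $V$.
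\end{prop}
\begin{proof}
Since $A/\Lambda$ is finite, it suffices to prove the first claim for $W:=M/A$. Its deck group is $Q:=\Gamma/A$. Equip $W$ with the metrics $\hat\omega(t)$. Since $\hat\omega(t)\ge C^{-1}f^*\chi$, there are a neighborhood $U_0$ of $y$ and a number $a>0$ such that all paths of length at most $10a$ starting in $X_{U_0}$ stay in a fixed compact subset of $X_V$. So balls of radius $10a$ in $W$ with center over $U_0$ are relatively compact.

Fix $x_0\in X_{U_0}\cap X^\circ$ with $d_Y(f(x_0),y)<a$. By the definition of $A$, the cover $W\to X_V$ is trivial above a contractible neighborhood of $f(x_0)$ in $V\cap Y^\circ$. Using $\hat\omega(t)\ge C^{-1}f^*\chi$ again, the distance between distinct lifts of $x_0$ has a positive lower bound independent of $t$. By Bishop-Gromov comparison there is an integer $N$, independent of $t$, such that
\begin{equation}\label{packing}
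\text{a ball of radius $3a$ with center over $U_0$ contains at most $N$ lifts of $x_0$.}
\end{equation}

Put $\epsilon:=a/(2N)$, and choose a connected neighborhood $U\subset U_0$ of $y$ of $d_Y$-diameter less than $\epsilon$. Let $W_U$ be a component of the preimage of $X_U$, and let $w\in W_U$ lie over $x\in X_U$. By Lemma \ref{contupper}, we can fix $t$ so large that $X_U$ lies in the $\epsilon$-ball about $x$ and $\hat d_t(x,x_0)<2a$. Choose a lift $w_0$ of $x_0$ at distance less than $2a$ from $w$.

Let $\Sigma$ be the set of $\gamma\in Q$ such that the ball $B(\gamma w,\epsilon)$ meets $W_U$. By path lifting, these balls cover the connected set $W_U$, so their intersection graph is connected. Suppose $|\Sigma|>N$. Then $N+1$ elements $\gamma\in\Sigma$ are within $N$ steps of the identity in this graph. They satisfy $\hat d_t(w,\gamma w)<2N\epsilon=a$, and so $\hat d_t(w,\gamma w_0)<3a$. This contradicts \eqref{packing}. Since $\Sigma$ contains the stabilizer of $W_U$, this stabilizer is finite.

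Thus each component of the preimage of $X_U$ in $M'$ is proper over $U$. The Stein factorizations of these components are canonical, so they glue. The remaining claims follow.
\end{proof}

Note that $\tV^\circ\to V\cap Y^\circ$ is an unramified cover. Since $\tV$ is normal, $O\cap\tV^\circ$ is connected for every connected open set $O\subset\tV$.

\subsection{The metric space $Z$}
Fix a Euclidean norm $|\cdot|$ on $E$. Represent $\pi_1(M')\to\Lambda\subset E$ by a closed $E$-valued one-form on $M'$. Its primitive is a smooth map
$$\Theta_0:M\to E,\qquad\Theta_0(\lambda x)=\Theta_0(x)+\lambda\quad(\lambda\in\Lambda).$$

\begin{lem}\label{hodgelower}
For each compact $K\subset\tV$ there is $c_K>0$ such that $h_b\ge c_K|\cdot|^2$ for all $b\in K\cap\tV^\circ$.
\end{lem}
\begin{proof}
Let $\ell\in E^*$, and let $\alpha$ be its harmonic representative on $F_b$. As $\alpha$ is the real part of a holomorphic one-form, it is harmonic for every K\"ahler metric on $F_b$. Its mean square norm depends only on the K\"ahler class. Harmonic forms minimize the $L^2$-norm, and therefore
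$$h_b^{-1}(\ell,\ell)=\fint_{F_b}|\alpha|^2_{g_0}\,\omega_0^m\le\sup_{f'^{-1}(K)}|\ell\circ d\Theta_0|^2_{g_0}\le C_K|\ell|^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(1)]
It suffices to treat $Z$, since the argument for $\tV$ is the same with $E$ omitted. Let $(b,e)\in Z$, and let $y\in V$ be the image of $b$. Take $U$ as in Proposition \ref{stein}, and let $\nu$ be the degree over $U$ of the component of its preimage which contains $b$.

Let $a>0$ be so small that $B_{d_Y}(y,3a)\subset U$, and let $O$ be the component of the preimage of $B_{d_Y}(y,a)$ containing $b$. Fix $y_0\in B_{d_Y}(y,a)\cap Y^\circ$. Every point of $B_{d_Y}(y,a)\cap Y^\circ$ is joined to $y_0$ by a path in $U\cap Y^\circ$ of length less than $2a$. By lifting these paths, we cover the connected set $O\cap\tV^\circ$ by at most $\nu$ balls of radius $2a$ in $(\tV^\circ,g_Y)$. So its diameter is at most $4\nu a$.

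Fix $b_0\in O\cap\tV^\circ$. For $b_1,b_2\in O\cap\tV^\circ$, moving in the $E$-direction over $b_0$ gives
$$d_{g_\infty}\big((b_1,e_1),(b_2,e_2)\big)\le8\nu a+|e_1-e_2|_{h_{b_0}}.$$
Hence $(b,e)$ has neighborhoods whose regular parts have arbitrarily small diameter. So $d_{g_\infty}$ extends to a continuous pseudometric $d_\infty$ on $Z$.

Conversely, let $O'$ be any small relatively compact neighborhood of $b$ whose boundary contains no point over $y$. The image of $\partial O'$ has positive Fubini-Study distance from $y$. By $\omega_Y\ge C^{-1}\chi$ and Lemma \ref{hodgelower}, for every $a'>0$ there is a positive lower bound for the length of paths in $Z^\circ$ which start close to $(b,e)$ and leave $O'\times\{e':|e'-e|<a'\}$. Thus $d_\infty$ is a metric, and it induces the product topology.

The maps \eqref{group} are isometries, by the naturality of $h$. If $V=Y$, they act cocompactly, so the locally compact space $Z$ is complete. Being the completion of a length space, it is a length space. By the Hopf-Rinow theorem it is proper and geodesic.
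\end{proof}

The argument with $O'$, together with Proposition \ref{facts}(1) and compactness, also shows the following. A path in $X$ of small $g(t)$-length which starts over a fixed compact subset of $V$ stays in $X_V$. If we lift it starting over a fixed compact subset of $\tV$, then its image in $\tV$ has uniformly small diameter. Combining this with \eqref{dense}, we obtain:

\begin{lem}\label{flat}
Let $K\subset\tV$ be compact and let $\delta$ be small. For all $t$ and $x\in\tf^{-1}(K)$ there is $x^\flat\in M_\delta$ such that $d_t(x,x^\flat)$ and $d_{\tV}(\tf(x),\tf(x^\flat))$ tend to zero with $\delta$, uniformly in $t$ and $x$. We take $x^\flat=x$ if $x\in M_\delta$.
\end{lem}

\subsection{The soliton equation}
We will use the fact that a plurisubharmonic function on $Y^\circ$ which is bounded above is constant, since it extends to the compact normal variety $Y$.

\begin{proof}[Proof of Theorem \ref{thm2}]
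(1) The spaces $H^1(F_b,\mathbb R)$ form a variation of Hodge structures of weight one over $\tV^\circ$, with a flat real polarization given by $[\omega_0]$. Its local period maps are holomorphic maps to a Siegel space, which is totally geodesic in the space of inner products. Let $\mathsf H$ be the matrix of the Hodge inner product in a flat frame. Along any holomorphic curve with coordinate $x_1+\sqrt{-1}x_2$, we therefore have
\begin{equation}\label{pluri}
\sum_{a=1}^2\partial_a(\mathsf H^{-1}\partial_a\mathsf H)=0 .
\end{equation}
Choose the frame to be orthonormal at a given point, with the first $r$ vectors spanning $E^*$. The upper left block of $\mathsf H$ is $\mathsf k:=h^{-1}$. Let $T_a$ be the upper right block of $\partial_a\mathsf H$. At the given point, \eqref{pluri} yields
$$\sum_a\partial_a(\mathsf k^{-1}\partial_a\mathsf k)=\sum_aT_aT_a^t,\qquad\sum_a\partial_a^2\log\det\mathsf k=\sum_a|T_a|^2 .$$
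So $\log\det\mathsf k$ is plurisubharmonic. It descends to $Y^\circ$, because $\det\rho(\gamma)=\pm1$, and it is bounded above by Lemma \ref{hodgelower}. Hence it is constant, and $T_a=0$. It follows that $\mathsf k$ and $h$ satisfy \eqref{pluri} along every holomorphic curve. In particular $h$ is harmonic for the K\"ahler metric $g_Y$.

(2) For a metric of the form \eqref{model} with $\det h$ constant, the mixed Ricci components vanish. The other components are (see \cite[Section 4]{Lo10})
$$\Ric|_{T\tV^\circ}=\Ric(g_Y)-\tfrac14\tr(h^{-1}dh\,h^{-1}dh),\qquad\Ric|_E=-\tfrac12h\,\mathrm{div}_{g_Y}(h^{-1}\nabla h).$$
The second one vanishes by (1). Since $\frac12L_\xi g_\infty=h$, equation \eqref{GKE} gives the equality in \eqref{soliton}.

For the sign, let $v$ be a real tangent vector at $b$. Let $\dot g$ be the variation of the Ricci-flat metric on $F_b$ along the $\omega_{SRF}$-horizontal lift of $v$. This lift preserves the K\"ahler forms of the fibers and gives the harmonic Kodaira-Spencer form. The formula for the Weil-Petersson metric \cite{Sch,Ti} reads
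$$g_{WP}(v,v)=\frac14\fint_{F_b}|\dot g|^2 .$$
Let $\alpha_1,\dots,\alpha_r$ be parallel one-forms which form an orthonormal basis of $E^*$. The variation of a harmonic representative is exact, and hence orthogonal to harmonic forms. So $\partial_v\mathsf k_{ij}=-\fint_{F_b}\dot g(\alpha_i^\sharp,\alpha_j^\sharp)$, and
$$\tr\big((h^{-1}\partial_vh)^2\big)=\sum_{i,j}\Big(\fint_{F_b}\dot g(\alpha_i^\sharp,\alpha_j^\sharp)\Big)^2\le\fint_{F_b}|\dot g|^2 .$$
If $r=2m$, then $F_b$ is a flat torus, the $\alpha_i$ form a coframe, and $\dot g$ is parallel. In this case equality holds.

(3) Let $h'$ be the Hodge metric for another initial metric, and put $P:=h^{-1}h'$. Write $J_a:=h^{-1}\partial_ah$ and $J_a':=h'^{-1}\partial_ah'$, so that $\partial_aP=PJ_a'-J_aP$. Both $h$ and $h'$ satisfy \eqref{pluri}. Along a holomorphic curve, at a point where $h$ is the identity matrix, we find
$$\sum_a\partial_a^2\tr P=\sum_a\tr\big(\partial_aP\,(J_a'-J_a)\big)=\sum_a\big|\partial_aP\cdot P^{-1/2}\big|^2 .$$
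By Lemma \ref{hodgelower} and (1), $h^{-1}$ and $h'$ are locally bounded on $\tV$. So $\tr P$ descends to a bounded plurisubharmonic function on $Y^\circ$. It is constant, and therefore $P$ is constant.

Now $P$ is positive and self-adjoint for every $h_b$. So is its positive square root, which is a polynomial in $P$. Hence $(b,e)\mapsto(b,P^{1/2}e)$ is an isometry between the two limits.

Theorem \ref{thm2} is proved.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sect4}

\subsection{The flow on the regular part}
By solving a Poisson equation on each $F_b$, we add to $\Theta_0$ a smooth $\Lambda$-invariant function and obtain a map
$$\Theta:M^\circ\to E,\qquad\Theta(\lambda x)=\Theta(x)+\lambda,$$
which is harmonic on each fiber. Define
\begin{equation}\label{Pi}
\Pi_t:=(\tf,e^{-t/2}\Theta):M^\circ\to Z^\circ .
\end{equation}
Since $d\Theta$ is parallel on $F_b$, the induced map $F_b\to(E/\Lambda,h_b)$ is a Riemannian submersion. It is onto on fundamental groups, so its fibers are connected. Hence $\Pi_t$ is a proper surjective submersion with connected fibers of real dimension $2m-r$.

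Let $\mathcal N:=\ker d\Pi_t$, which does not depend on $t$. Choose a $\Lambda$-invariant complement $\mathcal H$ of $\mathcal N$ which contains the $g_{SRF}$-orthogonal complement of $\mathcal N$ in $\ker d\tf$. Let $g_{\mathcal N}$ be the tensor which equals $g_{SRF}$ on $\mathcal N$ and has kernel $\mathcal H$.

\begin{lem}\label{submersion}
Let $K\subset\tV^\circ$ be compact. Uniformly on $\tf^{-1}(K)$, as $t\to\infty$,
$$(1-o(1))(\Pi_t^*g_\infty+e^{-t}g_{\mathcal N})\le g(t)\le(1+o(1))(\Pi_t^*g_\infty+e^{-t}g_{\mathcal N}).$$
\end{lem}
\begin{proof}
All these tensors descend to the compact set $f'^{-1}(K)$. The tensors $g_{SRF}$ and $h(d\Theta,d\Theta)+g_{\mathcal N}$ agree on $\ker d\tf$. So, on a vector $v$, the difference between $g_Y+e^{-t}g_{SRF}$ and $\Pi_t^*g_\infty+e^{-t}g_{\mathcal N}$ is at most
$$Ce^{-t}|d\tf(v)|_{g_Y}|v|_{g_0}\le Ce^{-t/2}\big(|d\tf(v)|^2_{g_Y}+e^{-t}|v|_{g_0}^2\big).$$
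The last bracket is uniformly equivalent to $(\Pi_t^*g_\infty+e^{-t}g_{\mathcal N})(v,v)$. Now apply Proposition \ref{facts}(2).
\end{proof}

Thus, over $K\times E$, paths lift along $\mathcal H$ with their length multiplied by $1+o(1)$. The fibers of $\Pi_t$ there have diameter $O(e^{-t/2})$ and volume comparable to
$$v(t):=e^{-(m-r/2)t}.$$

We also need a count which is uniform up to the singular fibers. Let $K\subset\tV$ be compact and $R_0>0$. A point of $X^\circ$ has a bounded number of preimages in $f'^{-1}(K)$. Counting points of $\Lambda$ in a ball of radius $R_0e^{t/2}$, we see that
\begin{equation}\label{count}
\text{each point of $X^\circ$ has at most $Ce^{rt/2}$ preimages in }\Pi_t^{-1}\big(K\times\{|e|\le R_0\}\big),
\end{equation}
with $C=C(K,R_0)$.

\subsection{Lower bound for distances}
The next proposition says that the singular fibers provide no shortcuts in $M$.

\begin{prop}\label{lower}
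Let $z=(b,0)\in Z^\circ$, and let $L>0$ be such that the closed ball $K$ of radius $L$ about $b$ in $\tV$ is compact. Let $K'\subset\tV^\circ$ be compact and $0<\epsilon<\frac12$. Then for all large $t$ and all $x,x'\in\tf^{-1}(K')$,
$$(1+2\epsilon)\,d_t(x,x')\ge\min\{L,d_\infty(z,\Pi_tx')\}-d_\infty(z,\Pi_tx)-14\epsilon .$$
\end{prop}
\begin{proof}
We will choose $\sigma\in(0,1]$ small, then $j$ large, and then $t$ large. The constants $C,C_1,\dots,C_4$ do not depend on $\epsilon,\sigma,j,t,x,x'$.

\emph{Step 1: the initial function.} By smoothing the distance function on the manifold $Z^\circ$ \cite{GW}, we find a smooth $H:Z^\circ\to[0,L]$ which vanishes outside $B_{d_\infty}(z,L)$ and satisfies
\begin{equation}\label{H}
|\nabla H|_{g_\infty}\le1,\qquad\big|H-(L-d_\infty(z,\cdot))_+\big|\le\epsilon .
\end{equation}
By Lemma \ref{hodgelower}, $B_{d_\infty}(z,L)\subset K\times\{|e|\le R_0\}$ for some $R_0$. With $\eta_j$ from Lemma \ref{capacity}, put
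$$u_0:=\eta_j\cdot(H\circ\Pi_t).$$
This is a smooth function on $M$ with compact support.

For $s\le t$ we have $\Pi_s^*g_\infty\ge\Pi_t^*g_\infty$. So Lemma \ref{submersion} shows that, if $t$ is large in terms of $j$ and $\epsilon$,
\begin{equation}\label{initial}
|\nabla u_0|^2_{g(s)}\le1+2\epsilon+C_\epsilon|\nabla\eta_j|^2_{g(s)}\qquad\text{for }s\in[t-1,t],
\end{equation}
where $C_\epsilon:=(1+\epsilon^{-1})L^2$. By \eqref{count}, Lemma \ref{capacity} and Proposition \ref{facts}(1), for $j\ge C_\epsilon$ we get
\begin{equation}\label{energy}
\int_M|\nabla u_0|^2_{g(s)}\,dV_{g(s)}\le Cv(t)\qquad\text{for }s\in[t-1,t].
\end{equation}

Choose $\epsilon'\in(0,\epsilon]$ such that the closed $\epsilon'$-neighborhood of $K'$ is a compact subset of $\tV^\circ$. For $p\in\{x,x'\}$, put $O_p:=\Pi_t^{-1}(B_{d_\infty}(\Pi_tp,\epsilon'))$. If $j$ and $t$ are large, then $\eta_j=1$ on $O_p$, and Lemma \ref{submersion} gives
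\begin{equation}\label{Op}
O_p\subset B_t(p,2\epsilon),\qquad\Vol_{g(t)}(O_p)\ge c_0v(t).
\end{equation}
Here $c_0>0$ depends on $K'$ and $\epsilon$, but not on $\sigma,j,t,p$.

\emph{Step 2: a Dirichlet problem.} There are compactly supported functions $\zeta_0,\zeta_1,\zeta_2:\tV\to[0,1]$, which are locally pullbacks of smooth functions on $\mathbb{CP}^{N_0}$, with $\zeta_0=1$ on $K$ and $\zeta_{i+1}=1$ near $\supp\zeta_i$. To construct them, pull back bump functions to single components over the sets $U$ of Proposition \ref{stein}, take finite sums, and compose with a function of one variable. Since $f$ is holomorphic and $f^*\chi\le C\omega(s)$, on $M$ we have
$$|\nabla\zeta_i|_{g(s)}+|\Delta_{g(s)}\zeta_i|\le C\qquad\text{for all }s .$$
Fix a relatively compact open set $\Omega'\subset M'$ with smooth boundary which contains $f'^{-1}(\supp\zeta_2)$.

Given $t,x,x'$, choose an integer $N$ so large that the relatively compact set $\supp u_0\cup O_x\cup O_{x'}$ injects into $M_N:=M/N\Lambda$. No estimate below depends on $N$. We regard $u_0$ as a function on $M_N$. The preimage $\Omega\subset M_N$ of $\Omega'$ is relatively compact. Solve
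$$\Box u=0\ \text{ on }\Omega\times[t-\sigma,t],\qquad u|_{\partial\Omega}=0,\qquad u(t-\sigma)=u_0,$$
and extend $u$ by zero outside $\Omega$. Then $0\le u\le L$. Write $\tau:=s-(t-\sigma)\in[0,\sigma]$.

\emph{Step 3: the gradient estimate.} Let $G\ge0$ solve $\Box G=0$ on the compact manifold $X$, with $G(t-\sigma)=C_\epsilon|\nabla\eta_j|^2_{g(t-\sigma)}$. By Lemmas \ref{smoothing} and \ref{capacity},
\begin{equation}\label{Gsmall}
G(t)\le C_{\epsilon,\sigma}/j .
\end{equation}
We pull $G$ back to $M_N$. Along \eqref{KRF}, the Ricci terms cancel in the Bochner formula, and
$$\Box|\nabla u|^2=|\nabla u|^2-|\nabla^2u|^2,\qquad\Box u^2=-|\nabla u|^2 .$$
Since $|\langle\nabla\zeta_i^2,\nabla|\nabla u|^2\rangle|\le\zeta_i^2|\nabla^2u|^2+4|\nabla\zeta_i|^2|\nabla u|^2$, we obtain
\begin{equation}\label{bochner}
\Box\big(\zeta_i^2|\nabla u|^2\big)\le C_1|\nabla u|^2\,\mathbf 1_{\supp\zeta_i}.
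\end{equation}
So $\zeta_2^2|\nabla u|^2+C_1u^2-G$ is a subsolution. It is non-positive on $\partial\Omega$, and by \eqref{initial} it is at most $C_2:=2+C_1L^2$ at $\tau=0$. The maximum principle gives
$$|\nabla u|^2\le C_2+G\qquad\text{on }\supp\zeta_1 .$$
Inserting this into \eqref{bochner} with $i=1$, we see that
$$\zeta_1^2|\nabla u|^2-C_1C_2\tau-(1+C_1\tau)G$$
is also a subsolution. It is non-positive on $\partial\Omega$ and at most $1+2\epsilon$ at $\tau=0$. By \eqref{Gsmall}, if $\sigma$ is small and then $j$ is large, at time $t$ we have
\begin{equation}\label{gradient}
\zeta_1^2|\nabla u|^2\le1+2\epsilon+C_1C_2\sigma+(1+C_1)C_{\epsilon,\sigma}/j\le(1+2\epsilon)^2 .
\end{equation}

Next, $L\zeta_0+C_3\tau$ is a supersolution for a suitable $C_3$. It dominates $u$ on the parabolic boundary, and hence everywhere. Therefore
$$\bar u:=(u(t)-C_3\sigma)_+$$
vanishes outside $\supp\zeta_0$. By \eqref{gradient}, the lift of $\bar u$ is $(1+2\epsilon)$-Lipschitz on the whole of $(M,d_t)$.

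\emph{Step 4: the values at $x$ and $x'$.} The function $w:=u-u_0$ vanishes on $\partial\Omega$ and at $\tau=0$. Since the scalar curvature is bounded,
$$\frac d{ds}\int_\Omega w^2\le-\int_\Omega\langle\nabla w,\nabla w+\nabla u_0\rangle+C\int_\Omega w^2\le\frac14\int_\Omega|\nabla u_0|^2+C\int_\Omega w^2 .$$
By \eqref{energy}, $\int_\Omega w^2\le C_4\sigma v(t)$ at time $t$. By \eqref{Op}, for each $p\in\{x,x'\}$ there is a point $p'\in O_p$ with $|w(p',t)|\le(C_4\sigma/c_0)^{1/2}$. We also have
$$|\bar u(p)-\bar u(p')|\le4\epsilon,\qquad|\bar u(p')-u(p',t)|\le C_3\sigma,\qquad|u_0(p')-H(\Pi_tp)|\le\epsilon .$$
Since $c_0$ is independent of $\sigma$, a small choice of $\sigma$ gives $|\bar u(p)-H(\Pi_tp)|\le6\epsilon$. Hence
$$(1+2\epsilon)d_t(x,x')\ge\bar u(x)-\bar u(x')\ge H(\Pi_tx)-H(\Pi_tx')-12\epsilon .$$
Together with \eqref{H}, this proves Proposition \ref{lower}.
\end{proof}

\subsection{Gromov-Hausdorff convergence}

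\begin{lem}\label{distance}
Let $K'\subset\tV^\circ$ be compact, and suppose that the closed balls of radius $L$ in $\tV$ about the points of $K'$ are compact. Then
$$\lim_{t\to\infty}\ \sup_{x,x'\in\tf^{-1}(K')}\big|\min\{L,d_t(x,x')\}-\min\{L,d_\infty(\Pi_tx,\Pi_tx')\}\big|=0 .$$
\end{lem}
\begin{proof}
Take $t_i\to\infty$ and $x_i,x_i'\in\tf^{-1}(K')$. Moving both points by the same element of $\Lambda$ changes neither distance. So, after passing to a subsequence, we may assume $\Pi_{t_i}x_i\to z=(b,0)$ with $b\in K'$. Proposition \ref{lower} shows that the difference inside the absolute value has non-negative lower limit.

The opposite inequality is trivial along a subsequence with $d_\infty(z,\Pi_{t_i}x_i')\ge L$. Otherwise, Lemma \ref{hodgelower} lets us assume $\Pi_{t_i}x_i'\to z'\in Z^\circ$. Take an almost minimizing path from $z$ to $z'$ in $Z^\circ$, and extend it by short paths to $\Pi_{t_i}x_i$ and $\Pi_{t_i}x_i'$. Lift it along $\mathcal H$ starting at $x_i$, and join its end to $x_i'$ inside a fiber of $\Pi_{t_i}$. Lemma \ref{submersion} gives $\limsup d_{t_i}(x_i,x_i')\le d_\infty(z,z')$.
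\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(2) and (3)]
(2) Let $K$ be the closed ball of radius $2R$ about $b$. For each $\delta>0$, Lemma \ref{distance} applies with $K'=K\cap\tV_\delta$ and $L=3R$. Choose $\delta(t)\to0$ so slowly that
\begin{equation}\label{diag}
\sup_{x,x'\in M_{\delta(t)}\cap\tf^{-1}(K)}\big|\min\{3R,d_t(x,x')\}-\min\{3R,d_\infty(\Pi_tx,\Pi_tx')\}\big|\to0 .
\end{equation}
We use the points $x^\flat$ of Lemma \ref{flat} with $\delta=\delta(t)$. First we claim that, for large $t$,
\begin{equation}\label{confine}
\tf\big(B_t(x_t,R)\big)\subset B_{d_{\tV}}(b,3R/2).
\end{equation}
If not, there is a point $x\in B_t(x_t,R)$ with $d_{\tV}(b,\tf(x))=3R/2$. Both $x^\flat$ and $x_t^\flat$ lie over $K$, and the projection $Z\to\tV$ is $1$-Lipschitz. So \eqref{diag} gives $d_t(x_t,x)\ge3R/2-o(1)$, a contradiction.

After moving $x_t$ and $x_t^\flat$ by an element of $\Lambda$, we may assume that $\Pi_tx_t^\flat\to(b,0)$. By Lemma \ref{flat}, \eqref{diag} and \eqref{confine}, the distortion of the map $x\mapsto\Pi_tx^\flat$ on $B_t(x_t,R)$ tends to zero.

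The image of this map lies in the ball of radius $R+o(1)$ about $(b,0)$. Since $d_\infty$ is a length metric on the dense set $Z^\circ$, the image lies within $o(1)$ of $B_{d_\infty}((b,0),R)$. Conversely, $\Pi_t$ is onto. So by \eqref{diag}, each point of $Z^\circ\cap B_{d_\infty}((b,0),R)$ is in the image for large $t$. These points are dense in $B_{d_\infty}((b,0),R)$, which is totally bounded by Lemma \ref{hodgelower}. This proves (2).

(3) If $V=Y$, then (2) holds for every $R$. It remains to identify the limit of $\Gamma$. For $\gamma\in\Gamma$, the function $\Theta\circ\gamma-\rho(\gamma)\Theta$ is $\Lambda$-invariant, and so it is bounded over compact subsets of $\tV^\circ$. Hence, if $\Pi_tx=(b',e)$ and $\lambda\in\Lambda$,
\begin{equation}\label{equiv}
\Pi_t(\lambda\gamma x)=\big(\gamma b',\ \rho(\gamma)e+e^{-t/2}\lambda+O(e^{-t/2})\big).
\end{equation}
The error is uniform in $e$ and $\lambda$, and locally uniform in $b'\in\tV^\circ$. So if $e^{-t/2}\lambda_t\to v$, the isometries $\lambda_t\gamma$ converge to the map \eqref{group} on $Z^\circ$, and therefore on $Z$. Every $v\in E$ arises in this way.

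Conversely, suppose $t_i\to\infty$ and $d_{t_i}(x_{t_i},\gamma_ix_{t_i})$ is bounded. Since $\Gamma/\Lambda$ acts properly on $\tV$, \eqref{confine} shows that $\gamma_i=\lambda_i\gamma$ along a subsequence, with $\gamma$ fixed. Apply \eqref{equiv} to points over a fixed point of $Z^\circ$. By (2), $e^{-t_i/2}\lambda_i$ is bounded, and so a further subsequence converges as above.

Theorem \ref{thm1} is proved.
\end{proof}

\section{Proofs of Theorem \ref{thm3} and Corollary \ref{cor1}}\label{sect5}

In this section $M$ is the universal cover of $X$, so that $\pi_1(M')=\Lambda$.

\subsection{An affine action of the fundamental group}
We first remove the error term in \eqref{equiv}. For smooth K\"ahler families of tori, this corresponds to the known fact that the extension class of the fundamental group is torsion; see \cite{Cl}.

\begin{lem}\label{affine}
The map $\Theta$ can be chosen so that $c(\gamma):=\Theta\circ\gamma-\rho(\gamma)\Theta$ is constant for every $\gamma\in\Gamma$.
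\end{lem}
\begin{proof}
By resolution of singularities, there are proper modifications $V''\to\tV$ and $M''\to M'$, with $V''$ and $M''$ smooth, which are isomorphisms over $\tV^\circ$ and such that $f'$ lifts to a proper map $f'':M''\to V''$. As $M'$ is smooth, $\pi_1(M'')=\pi_1(M')=\Lambda$, and this group is generated by loops in a smooth fiber. The map $\pi_1(M'')\to\pi_1(V'')$ is onto, because $f''$ is a fiber bundle with connected fibers over $\tV^\circ$. Hence $V''$ is simply connected.

The push-forward $f''_*(d\Theta_0\wedge\omega_0^m)$ is a closed $E$-valued current of degree one on $V''$. It is therefore exact. On $\tV^\circ$ it is the smooth fiber integral $f'_*(d\Theta_0\wedge\omega_0^m)$, and
$$f'_*(d\Theta\wedge\omega_0^m)=f'_*(d\Theta_0\wedge\omega_0^m)+d\,f'_*\big((\Theta-\Theta_0)\,\omega_0^m\big).$$
So the left hand side equals $d\beta$ for a smooth map $\beta:\tV^\circ\to E$. Let $v_0:=\int_{F_b}\omega_0^m$, which is constant, and replace $\Theta$ by $\Theta-v_0^{-1}\beta\circ\tf$. The new map is still $\Lambda$-equivariant and harmonic on the fibers, and it satisfies
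\begin{equation}\label{normal}
f'_*(d\Theta\wedge\omega_0^m)=0 .
\end{equation}

Now $c(\gamma)$ is $\Lambda$-invariant and harmonic on the fibers, so it is a function on $\tV^\circ$. Since $\omega_0$ is $\Gamma$-invariant, \eqref{normal} gives $v_0\,d(c(\gamma))=0$. As $\tV^\circ$ is connected, $c(\gamma)$ is constant.
\end{proof}

\subsection{Global convergence}

\begin{proof}[Proof of Theorem \ref{thm3}]
Choose $\Theta$ as in Lemma \ref{affine}. Then $c$ is a cocycle with $c(\lambda)=\lambda$ on $\Lambda$, and $\Pi_t$ is equivariant for \eqref{action}. This action is proper and cocompact, because $\Lambda$ acts on $E$ as a lattice and $\Gamma/\Lambda$ acts properly and cocompactly on $\tV$.

Fix $\delta>0$ and consider $x,x'\in M_\delta$. By equivariance, we may assume that $x$ lies over a fixed compact subset of $\tV_\delta$. If $d_t(x,x')<3$ or $d_\infty(\Pi_tx,\Pi_tx')<3$, then for large $t$ the point $x'$ also lies over a fixed compact subset of $\tV_\delta$; in the first case we use \eqref{confine}. So Lemma \ref{distance} holds with $L=3$ and the supremum taken over $M_\delta\times M_\delta$. Consequently there are $\delta(t)\to0$ and $\epsilon_0(t)\to0$ such that
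\begin{equation}\label{local}
\big|\min\{3,d_t(x,x')\}-\min\{3,d_\infty(\Pi_tx,\Pi_tx')\}\big|\le\epsilon_0(t)\qquad\text{for all }x,x'\in M_{\delta(t)}.
\end{equation}

After increasing $\epsilon_0(t)$, the set $M_{\delta(t)}$ is $\epsilon_0(t)$-dense in $M$, by \eqref{dense}. Likewise $\Pi_t(M_{\delta(t)})=\tV_{\delta(t)}\times E$ is $\epsilon_0(t)$-dense in $Z$, by the cocompactness of \eqref{group}. Choose $x\mapsto x^\flat\in M_{\delta(t)}$ equivariantly, with $d_t(x,x^\flat)\le\epsilon_0(t)$, and put
$$\Phi_t(x):=\Pi_tx^\flat .$$

Let $x,x'\in M$, and write $D:=d_t(x,x')$ and $D':=d_\infty(\Phi_t(x),\Phi_t(x'))$. Divide a minimizing geodesic from $x$ to $x'$ into at most $D+1$ pieces of length at most one. Apply \eqref{local} to the points $p^\flat$, where $p$ runs through the division points. For large $t$ this gives
$$D'\le D+3\epsilon_0(t)(D+1).$$
Divide a minimizing geodesic from $\Phi_t(x)$ to $\Phi_t(x')$ in the same way. Move the interior division points into $\Pi_t(M_{\delta(t)})$ and choose preimages of them, taking $x^\flat$ and $x'^\flat$ at the two ends. Then \eqref{local} gives
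$$D\le D'+3\epsilon_0(t)(D'+1)+2\epsilon_0(t).$$
These two inequalities prove Theorem \ref{thm3}, with $\epsilon(t)=10\epsilon_0(t)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
(1) Let $\mu$ be the volume measure of $g_\infty$, extended by zero to $Z$. Since $\det h$ is constant and $(Y^\circ,g_Y)$ has finite volume, $\mu$ is a Radon measure. It has full support and is invariant under \eqref{action}. These actions are proper and cocompact. So for every $t$, the exponential growth rate of
$$R\mapsto\#\{\gamma\in\Gamma:d_\infty(z,\gamma\cdot_tz)\le R\}$$
equals the exponential growth rate $\mathfrak h$ of $\mu(B_{d_\infty}(z,R))$, which does not depend on $t$.

In the same way, the volume entropy $\mathfrak h_t$ of $(X,g(t))$ is the growth rate of an orbit in $(M,d_t)$. Theorem \ref{thm3} gives
$$(1-\epsilon(t))\mathfrak h\le\mathfrak h_t\le(1+\epsilon(t))\mathfrak h .$$
The isometry in the proof of Theorem \ref{thm2}(3) preserves $\mu$, so $\mathfrak h$ is independent of $\omega_0$.

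(2) Fix $\delta$ with $\Psi(\delta)<\frac12$, and choose $x'\in M_\delta$ with $d_t(x,x')<\frac12$. Using $\Gamma$, we may assume that $\Pi_tx'$ lies in a fixed compact subset of $Z^\circ$. The lower bound follows from \eqref{Op}, applied at $x'$ with $\epsilon=\frac14$.

If $p$ and $\gamma p$ both lie in $B_t(x,1)$, then $d_t(x',\gamma x')\le3$. By Theorem \ref{thm3} and its proof, $\Pi_t(\gamma x')$ then lies in a fixed compact subset of $Z$. By \eqref{count}, there are at most $Ce^{rt/2}$ such $\gamma$. Hence
$$\Vol_{g(t)}B_t(x,1)\le Ce^{rt/2}\Vol_{g(t)}(X)\le Cv(t).$$

Finally, $r=2m$ holds exactly when $F_b$ is a torus and $\pi_1(F_b)\to\Lambda$ is an isomorphism. In that case the fundamental group of a smooth fiber of $f$ is torsion free and maps to $\pi_1(X)$ with finite kernel, so it injects. The converse is clear.
\end{proof}

We conclude with two examples.

\begin{rem}\label{ending}
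(1) Let $C$ be a compact curve of genus at least two, and $\mathcal A\to C$ a non-isotrivial abelian scheme. Let $\mathcal S\to C$ be a minimal elliptic surface with a section and at least one singular fiber, so that $\pi_1(\mathcal S)=\pi_1(C)$. Take $X=\mathcal A\times_C\mathcal S$. On its universal cover, the elliptic curves collapse and the abelian varieties open up. The limit is a flat vector bundle over the disc, with a non-constant Hodge metric. The twisting term in \eqref{soliton} is the Weil-Petersson metric of $\mathcal S$.

(2) Let $X$ be a minimal elliptic surface of Kodaira dimension one. Let $V$ be a small disc, with coordinate $s$, around a fiber of type $\mathrm I_l$ with $l\ge1$, and let $M$ be the universal cover of $X_V$. Then $\Gamma=\mathbb Z$ and $Z=V\times\mathbb R$. The Hodge metric is a multiple of the imaginary part of the period, so it is comparable to $-\log|s|$. By the asymptotics of $\omega_Y$ in \cite{ST07,Z}, $g_\infty$ is uniformly equivalent near $s=0$ to
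$$(-\log|s|)\big(|ds|^2+de^2\big).$$
Therefore $d_\infty((0,0),(0,e))/|e|\to\infty$ as $e\to0$. The singular fiber unwraps to a topological line, every segment of which has infinite length. This is a logarithmic analogue of the Ricci limit spaces of Pan and Wei \cite{PW}. By Lemma \ref{hodgelower} and Theorem \ref{thm2}(1), the Hodge metric cannot degenerate in this way on a cover of the whole of $X$.
\end{rem}

\begin{thebibliography}{GPSS2}

\bibitem[Ba]{Ba} R. Bamler, \emph{Long-time behavior of 3-dimensional Ricci flow: introduction}, Geom. Topol. 22 (2018).

\bibitem[Br]{Br} L. Braun, \emph{The local fundamental group of a Kawamata log terminal singularity is finite}, Invent. Math. 226 (2021).

\bibitem[CG]{CG} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971).

\bibitem[Cl]{Cl} B. Claudon, \emph{Smooth families of tori and linear K\"ahler groups}, arXiv:1604.03367.

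\bibitem[FL]{FL} F. T.-H. Fong and J. Liu, \emph{Gromov-Hausdorff convergence of constant scalar curvature K\"ahler metrics near the canonical class}, arXiv:2610.21934.

\bibitem[FZ]{FZ} F. T.-H. Fong and Z. Zhang, \emph{The collapsing rate of the K\"ahler-Ricci flow with regular infinite time singularity}, J. Reine Angew. Math. 703 (2015).

\bibitem[FY]{FY} K. Fukaya and T. Yamaguchi, \emph{The fundamental groups of almost nonnegatively curved manifolds}, Ann. of Math. 136 (1992).

\bibitem[GW]{GW} R. Greene and H. Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979).

\bibitem[GTZ]{GTZ} M. Gross, V. Tosatti and Y.G. Zhang, \emph{Collapsing of abelian fibered Calabi-Yau manifolds}, Duke Math. J. 162 (2013).

\bibitem[GPSS1]{GPSS1} B. Guo, D.H. Phong, J. Song and J. Sturm, \emph{Diameter estimates in K\"ahler geometry}, Comm. Pure Appl. Math. 77 (2024).

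\bibitem[GPSS2]{GPSS2} B. Guo, D.H. Phong, J. Song and J. Sturm, \emph{Sobolev inequalities on K\"ahler spaces}, arXiv:2311.00221.

\bibitem[HT]{HT} H.-J. Hein and V. Tosatti, \emph{Remarks on the collapsing of torus fibered Calabi-Yau manifolds}, Bull. Lond. Math. Soc. 47 (2015).

\bibitem[LT]{LT} G. La Nave and G. Tian, \emph{A continuity method to construct canonical metrics}, Math. Ann. 365 (2016).

\bibitem[LTZ]{LTZ} M.-C. Lee, V. Tosatti and J. Zhang, \emph{Gromov-Hausdorff limits of immortal K\"ahler-Ricci flows}, arXiv:2602.19913.

\bibitem[LiT]{LiT} Y. Li and V. Tosatti, \emph{On the collapsing of Calabi-Yau manifolds and K\"ahler-Ricci flows}, J. Reine Angew. Math. 800 (2023).

\bibitem[Lo07]{Lo07} J. Lott, \emph{On the long-time behavior of type-III Ricci flow solutions}, Math. Ann. 339 (2007).

\bibitem[Lo10]{Lo10} J. Lott, \emph{Dimensional reduction and the long-time behavior of Ricci flow}, Comment. Math. Helv. 85 (2010).

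\bibitem[PW]{PW} J. Pan and G. Wei, \emph{Examples of Ricci limit spaces with non-integer Hausdorff dimension}, Geom. Funct. Anal. 32 (2022).

\bibitem[Sch]{Sch} G. Schumacher, \emph{On the geometry of moduli spaces}, Manuscripta Math. 50 (1985).

\bibitem[ST07]{ST07} J. Song and G. Tian, \emph{The K\"ahler-Ricci flow on surfaces of positive Kodaira dimension}, Invent. Math. 170 (2007).

\bibitem[ST12]{ST12} J. Song and G. Tian, \emph{Canonical measures and K\"ahler-Ricci flow}, J. Amer. Math. Soc. 25 (2012).

\bibitem[ST16]{ST16} J. Song and G. Tian, \emph{Bounding scalar curvature for global solutions of the K\"ahler-Ricci flow}, Amer. J. Math. 138 (2016).

\bibitem[STZ]{STZ} J. Song, G. Tian and Z.L. Zhang, \emph{Collapsing behavior of Ricci-flat K\"ahler metrics and long time solutions of the K\"ahler-Ricci flow}, arXiv:1904.08345.

\bibitem[Sz]{Sz} G. Sz\'ekelyhidi, \emph{Gromov-Hausdorff limits of collapsing Calabi-Yau fibrations}, arXiv:2505.14939.

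\bibitem[Ti]{Ti} G. Tian, \emph{Smoothness of the universal deformation space of compact Calabi-Yau manifolds and its Petersson-Weil metric}, in Mathematical Aspects of String Theory, World Scientific, 1987.

\bibitem[TWY]{TWY} V. Tosatti, B. Weinkove and X. Yang, \emph{The K\"ahler-Ricci flow, Ricci-flat metrics and collapsing limits}, Amer. J. Math. 140 (2018).

\bibitem[TZ]{TZ} V. Tosatti and Y.G. Zhang, \emph{Infinite-time singularities of the K\"ahler-Ricci flow}, Geom. Topol. 19 (2015).

\bibitem[Z]{Z} Y.S. Zhang, \emph{Collapsing limits of the K\"ahler-Ricci flow and the continuity method}, Math. Ann. 374 (2019); arXiv:1705.01434.

\end{thebibliography}

\end{document}
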